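\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\bR}{\mathbb R}\newcommand{\bN}{\mathbb N}\newcommand{\bZ}{\mathbb Z}
\newcommand{\bE}{\mathbb E}\newcommand{\bP}{\mathbb P}
\newcommand{\bH}{\mathbb H}\newcommand{\bF}{\mathbb F}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\ma}{\mathfrak a}\newcommand{\mb}{\mathfrak b}\newcommand{\mr}{\mathfrak r}
\newcommand{\bk}{\mathbf k}\newcommand{\bm}{\mathbf m}\newcommand{\bj}{\mathbf j}
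\newcommand{\rd}{\mathrm d}\newcommand{\ri}{\mathrm i}\newcommand{\e}{\varepsilon}
\newcommand{\card}{\operatorname{card}}
\newcommand{\step}[1]{\par\smallskip$\mathbf{#1^0}.$\;}

\title{The dimensionality reduction principle for density estimation\\ at a point and in sup-norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate a density on $\bR^d$ which is an unknown smooth function of finitely many unknown H\"older functions of unknown linear projections. This covers mixtures of independent component models, projection pursuit densities and graphical models. We show that a single estimator attains in sup-norm the optimal rate $(\ln n/n)^{s/(2s+1)}$, where $s$ is the effective smoothness of the worst component. No positivity, identifiability, separation, symmetry or moment condition is needed. If the directions of projection are known, the minimax rate at a point is $(\ln\ln n/n)^{s/(2s+1)}$, and the iterated logarithm is already unavoidable for mixtures of two product densities. Both upper bounds come from an interpolation inequality whose exponent does not depend on $d$ and whose constant does not depend on the directions.
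\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent random vectors in $\bR^d$, $d\ge2$, with a common density $f$. Given $p\ge1$ and $x\in\bR^d$, we judge an estimator $\widetilde f$ by the risks
\[
\cR_x[\widetilde f,f]=\big(\bE_f|\widetilde f(x)-f(x)|^p\big)^{1/p},\qquad
\cR_\infty[\widetilde f,f]=\big(\bE_f\|\widetilde f-f\|_\infty^p\big)^{1/p}.
\]
The corresponding minimax risks over a class $\cF$ are denoted by $\cR_x(\cF)$ and $\cR_\infty(\cF)$. Our structural hypothesis is
\begin{equation}\label{model}
f(y)=\Phi\big(g_1(A_1y),\dots,g_M(A_My)\big),\qquad y\in\bR^d,
\end{equation}
where the link $\Phi$, the components $g_j$ and the matrices $A_j$ are all unknown. Fix integers $M,\mb\ge1$ and put $\kappa=2^{d+4}M\mb$. The H\"older classes $\bH$ are recalled at the end of this section.

\begin{definition}\label{def:class}
Let $s\in(0,\mb]$, $L>0$, and let $\cA$ be a set of unit vectors. The class $\bF(s,L,\cA)$ consists of the real functions \eqref{model} such that
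\begin{enumerate}
\item[(i)] $A_j$ is an $m_j\times d$ matrix, $m_j\le d$, whose rows belong to $\cA$;
\item[(ii)] $g_j\in\bH(\vec\beta_j,1)$ is real, where $\vec\beta_j\in(0,\mb]^{m_j}$ and $\sum_{i}1/\beta_{ji}\le1/s$;
\item[(iii)] the partial derivatives of $\Phi:\bR^M\to\bR$ of orders $0,\dots,\kappa$ are continuous and bounded by $L$.
\end{enumerate}
The probability densities in this class form the set $\cF(s,L,\cA)$. We omit $\cA$ when it is the whole sphere.
\end{definition}

Other row lengths and H\"older constants can be absorbed in $L$. Only the values of $\Phi$ on $[-1,1]^M$ matter, so every polynomial is an admissible link for some $L$. Hence the following models are included, for suitable $M$ and $L$.

\begin{enumerate}
\item[(a)] \emph{Mixtures.} For a set $\cQ$ of rotations, let $\cM(\beta,L_0,R,\cQ)$ consist of the densities
\[
f(y)=\sum_{r=1}^R\pi_r\prod_{i=1}^d g_{ri}(q_{ri}\cdot y),
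\]
where $\pi$ is a probability vector, $(q_{r1},\dots,q_{rd})\in\cQ$, and the $g_{ri}\in\bH(\beta,L_0)$ are densities on $\bR$. Here $s=\beta$, $M=Rd$, and $L$ is proportional to $L_0^d$. The choice $\cQ=\{\mathrm{Id}\}$ gives the latent class model of \citet{HZ}, and $R=1$ gives the independent component model.
\item[(b)] \emph{Projection pursuit densities} $f(y)=\prod_{j\le M}g_j(a_j\cdot y)$, see \citet{FSS}. Here $s=\beta$ for $\beta$-H\"older factors, and $M$ may exceed $d$.
\item[(c)] \emph{Graphical models} $f(y)=\prod_Sg_S(y_S)$, the product being taken over an unknown family of sets $S$ of at most $m$ coordinates. Here $s=\beta/m$ for $\beta$-H\"older factors. Hidden variables with finitely many states are allowed, since they lead to finite sums of such products.
\end{enumerate}

The heuristic principle of \citet{Stone} predicts that $f$ is as easy to estimate as its worst component. For integrated losses this is a matter of metric entropy. Entropy does not determine the risk at a point or in sup-norm, and for rough links the prediction can then fail \citep{JLT}. In the models above one cannot in general proceed component by component either. The components need not be marginals of $f$ and need not be identifiable. They may vanish, which rules out taking logarithms, and their directions may be arbitrarily close to each other. We prove that the principle nevertheless holds in sup-norm without any loss, and we find the exact loss at a point.

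\begin{theorem}\label{th:main}
Let $M\ge2d$, $s\in(0,\mb]$, $L>0$, $p\ge1$ and $x\in\bR^d$. Then, as $n\to\infty$,
\[
\cR_\infty\big(\cF(s,L)\big)\asymp\cR_x\big(\cF(s,L)\big)\asymp(\ln n/n)^{\frac{s}{2s+1}},
\]
and this rate is attained by one estimator which depends on neither $s$ nor $L$. For any fixed finite set $\cA$ containing the canonical basis $e_1,\dots,e_d$,
\[
\cR_x\big(\cF(s,L,\cA)\big)\asymp(\ln\ln n/n)^{\frac{s}{2s+1}}.
\]
\end{theorem}

In view of (a), this follows from Theorems \ref{th:lb}, \ref{th:ad} and \ref{th:mm} below.

\paragraph{Historical notes.}
Our starting point is the paper of \citet{LR}. It treats model (a) at a point when $d=2$, $R=1$, the marginals are symmetric and $\cQ$ is a finite, sufficiently separated set. It identifies $\ln\card\cQ$ as the price of the unknown rotation. Earlier, \citet{ST} studied $R=1$ in any dimension by first estimating the matrix, which requires identifiability, moments and high smoothness. Independent blocks of coordinates were handled by \citet{L13} in sup-norm and by \citet{Reb} at a point. In all these works the factors are marginal densities.

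A second line of work concerns structures that become linear once the directions are fixed. It includes the additive multi-index model in white noise \citep{GL} and the single-index model in regression \citep{LS} and in density estimation \citep{Mai}. Lower bounds for multi-index regression are given by \citet{Ser}.

For general products and mixtures, the results known to us concern integrated losses. \citet{NY} confirmed Stone's principle in $L_1$ for additive and multiplicative projection pursuit regression, and \citet{BB} treated general composite functions by model selection. Up to logarithms, $L_1$ rates were obtained by \citet{CKT} for bivariate low-rank densities and by \citet{VTA} for positive Lipschitz Markov random fields. We are not aware of earlier exact rates, at a point or in sup-norm, for (a) with $R\ge2$, for (b) with $M>d$, or for (c) with a general graph.

Two ingredients of our method are classical. Fitting in a multiscale norm and then applying an interpolation inequality is the scheme of \citet{Nem}; \citet{Mai} uses related norms, built on VC classes of sets, for densities. Splitting a product into dyadic frequency blocks comes from hyperbolic cross approximation \citep{DTU}. On its own this splitting loses a power of $\ln n$. For a single tensor product, uniform recovery from point values is known to be possible without such a loss \citep{BDDG}. The new step here is Lemma \ref{lem:count}, which removes the loss for all functions \eqref{model}, uniformly in the directions.

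\paragraph{Definitions and notations.}
Write $\beta=r+\alpha$ with $r\in\bN=\{0,1,\dots\}$ and $\alpha\in(0,1]$. A real or complex function $g$ on $\bR$ is in $\bH(\beta,L)$ if $g,\dots,g^{(r)}$ are bounded by $L$ and $|g^{(r)}(t)-g^{(r)}(t')|\le L|t-t'|^\alpha$. A function on $\bR^m$ is in $\bH(\vec\beta,L)$ if, for each $i$, it is in $\bH(\beta_i,L)$ in the $i$-th variable whatever the values of the others.

We write $|\cdot|$, $|\cdot|_1$, $|\cdot|_\infty$ for the Euclidean, $\ell_1$ and maximum norms, $|B|$ for the volume of a set, and $P_n$ for the empirical measure. A function $F$ is identified with the measure $F(y)\rd y$.

Let $\cN(\cA)$ contain one unit normal to each hyperplane spanned by vectors from $\cA\cup\{e_1,\dots,e_d\}$. For $\eta\in(0,1]$ and a signed or complex measure $\mu$ put
\[
\|\mu\|_{x,\cA,\eta}=\sup_B\frac{|\mu(B)|}{\sqrt{|B|+\eta}}.
\]
The supremum runs over the parallelepipeds
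\begin{equation}\label{box}
B=\Big\{x+\sum_{l=1}^dt_lh_l\ell_l:\ t\in[0,1]^d\Big\},\qquad 0<|h_l|\le1/\eta,
\end{equation}
with linearly independent $\ell_1,\dots,\ell_d\in\cN(\cA)$. This quantity is nondecreasing in $\cA$ and nonincreasing in $\eta$.

\section{Main results}

\subsection{Lower bounds}

\begin{theorem}\label{th:lb}
For any $\beta,L>0$ there is $c>0$ such that, for all $x$, all $p\ge1$ and all large $n$,
\begin{align}
\cR_x\big(\cM(\beta,L,2,\{\mathrm{Id}\})\big)&\ge c\,(\ln\ln n/n)^{\frac\beta{2\beta+1}},\label{lb1}\\
\cR_x\big(\cM(\beta,L,1,SO(d))\big)&\ge c\,(\ln n/n)^{\frac\beta{2\beta+1}},\label{lb2}\\
\cR_x\Big(\bigcup_{R\ge1}\cM(\beta,L,R,\{\mathrm{Id}\})\Big)&\ge c\,(\ln n)^{\frac1{2\beta+1}}(\ln n/n)^{\frac\beta{2\beta+1}}.\label{lb3}
\end{align}
\end{theorem}

\step1 For one product density with known axes the pointwise rate is $n^{-\beta/(2\beta+1)}$. By \eqref{lb1}, a second component changes the rate even when the axes and the smoothness are known. The reason is that a mixture can hide a bump supported on a rectangle of given area, and the shape of the rectangle is unknown. Bound \eqref{lb2} is essentially due to \citet{LR}; we include its short proof.

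\step2 By \eqref{lb3}, a bound on $M$ cannot be dispensed with. The same inequality shows that no estimator of the form $n^{-1}\sum_iK(X_i)$ attains the rates of Theorem \ref{th:main} for $p=2$. Indeed, its bias and $\bE_fK^2(X_1)$ are linear in $f$. So passing to the convex hull of the class increases its maximal squared risk by at most a constant factor and a term $O(1/n)$.

\subsection{Interpolation inequality}

\begin{theorem}\label{th:int}
There is $C=C(d,M,\mb,s)$ such that, for all $L$, $\cA$, all $f,f'\in\bF(s,L,\cA)$, $x\in\bR^d$ and $\eta\in(0,1]$,
\[
|f(x)-f'(x)|\le C\Big(L\eta^s+L^{\frac1{2s+1}}\|f-f'\|_{x,\cA,\eta}^{\frac{2s}{2s+1}}\Big).
\]
In particular,
\[
\|f-f'\|_\infty\le CL^{\frac1{2s+1}}\|f-f'\|_2^{\frac{2s}{2s+1}}.
\]
\end{theorem}

The functions $f$ and $f'$ may have different links, components and directions. In general they are no better than $s$-H\"older on $\bR^d$, and smoothness alone would give the exponent $2s/(2s+d)$.

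\subsection{Adaptive selection rule}

Put $t_n=(4d(d+1)+p)\ln n/n$. Let $\cC_n$ be the set of densities $g$ such that
\[
\Big|P_n(B)-\int_Bg\Big|\le5\sqrt{t_n\big(P_n(B)+t_n\big)}\quad\text{for every parallelepiped }B\subset\bR^d.
\]
Introduce the classes
\[
\cF_n(s)=\bigcup_{s\le s'\le\mb}\cF\big(s',\,n^{(s'-s)/(12\mb)}\big),
\]
which decrease as $s$ grows. Let $\widehat s$ be the largest $s\in\{\mb k/n:k=1,\dots,n\}$ for which $\cF_n(s)$ meets $\cC_n$, and let $\widehat f$ be an element of $\cF_n(\widehat s)\cap\cC_n$. If there is no such $s$, put $\widehat f=0$. To make the choice measurable, here and in the next subsection we search each class along a fixed sequence which is dense in it in $L_1$.

\begin{theorem}\label{th:ad}
For every $s\in(0,\mb]$ and $L>0$,
\[
\limsup_{n\to\infty}\ (\ln n/n)^{-\frac s{2s+1}}\sup_{f\in\cF(s,L)}\cR_\infty[\widehat f,f]<\infty .
\]
\end{theorem}

\step1 The rule uses only $d$, $M$, $\mb$ and $p$. Thus the same estimator has sup-norm risk of order $(\ln n/n)^{\beta/(2\beta+1)}$ in models (a) and (b), and $(\ln n/n)^{\beta/(2\beta+m)}$ in model (c). These are the classical minimax rates for a single H\"older density of one and of $m$ variables.

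\step2 We make no claim of computational efficiency, and our constants grow quickly with $d$ and $M$. The value of $\kappa$ has not been optimized. Some condition of this kind is needed, because for $M\ge d$ the link alone can produce an arbitrary small local $C^\kappa$ perturbation in $d$ variables.

\subsection{Minimax selection rule}

Now let $s$, $L$, $x$ and a finite set $\cA$ be given, and put $\eta_n=\ln n/n$. Let $\breve f$ minimize $\|P_n-g\|_{x,\cA,\eta_n}$ over $g\in\cF(s,L,\cA)$, up to an error $1/n$.

\begin{theorem}\label{th:mm}
There is $C=C(d,M,\mb,s,L,p)$ such that, for all $n\ge16$ and all $\cA$ with $\card\cA\le n$,
\[
\sup_{f\in\cF(s,L,\cA)}\cR_x[\breve f,f]\le C\Big(\frac{\ln\ln n+\ln\card\cA}{n}\Big)^{\frac s{2s+1}}.
\]
\end{theorem}

No separation of the directions is assumed. Together with \eqref{lb1}, the theorem shows that the pointwise minimax rate in the latent class model is $(\ln\ln n/n)^{\beta/(2\beta+1)}$ for all $d\ge2$, $R\ge2$ and $\beta>0$.

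\section{Proofs of Theorems \ref{th:lb}--\ref{th:mm}}

\subsection{Proof of Theorem \ref{th:lb}}

\step1 The classes are translation invariant, so take $x=0$. Let $\varphi$ be a centered normal density whose variance is so large that $\varphi\in\bH(\beta,L/2)$. We treat $d=2$; in general one multiplies all hypotheses by $\prod_{i>2}\varphi(y_i)$. Put $f_0=\varphi\otimes\varphi$.

Suppose that $f_j=f_0+\Delta_j$, $j=1,\dots,J$, are densities with $\Delta_j(0)=2\delta>0$, and set
\[
\Upsilon=J^{-2}\sum_{j,k}\exp\big(n|\langle\Delta_j,\Delta_k\rangle|\big),\qquad\langle\Delta,\Delta'\rangle=\int\Delta\Delta'/f_0 .
\]
We use the standard second moment argument. The averaged likelihood ratio $Z=J^{-1}\sum_j\prod_i(f_j/f_0)(X_i)$ satisfies $\bE_{f_0}Z^2\le\Upsilon$. Let $\Omega=\{|\widetilde f(0)-f_0(0)|\ge\delta\}$. If $\bP_{f_0}(\Omega)<1/(4\Upsilon)$, then $\bE_{f_0}Z1_\Omega\le1/2$ by the Cauchy--Schwarz inequality, so $\bP_{f_j}(\Omega)\le1/2$ for some $j$. In either case one of the risks is at least $\delta/(4\Upsilon)$. It remains to construct hypotheses with bounded $\Upsilon$.

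Take $\Lambda\in C^\infty$ supported in $[-1,1]$, equal to $1$ on $[-1/2,1/2]$, with $\int\Lambda=0$. For $h\le1$ put $\Lambda_h=\e h^\beta\Lambda(\cdot/h)$. If $\e$ is small, then $\varphi\pm\Lambda_h$ are densities in $\bH(\beta,L)$. So is $\varphi+S$ for $S=\sum_{k=0}^K\pm\Lambda_{2^{-k}}$, whatever $K$ and the signs. Indeed, $|S|\le C\e$, and the derivatives of the summands live on disjoint dyadic rings. Hence $|S^{(j)}(t)|\le C\e|t|^{\beta-j}1_{|t|\le1}$ for $1\le j\le\lceil\beta\rceil$, and integrating the last of these bounds gives the H\"older condition. In this proof $C$ depends on neither $\e$ nor $n$.

\step2 Let $v=(\ln\ln n/n)^{1/(2\beta+1)}$, $h_j=e^{-j\sqrt{\ln n}}$, $J=\lfloor\ln(1/v)/\sqrt{\ln n}\rfloor$ and $\Delta_j=\Lambda_{h_j}\otimes\Lambda_{v/h_j}$. Then $\Delta_j(0)=\e^2v^\beta$ and
\[
f_j=\tfrac12(\varphi+\Lambda_{h_j})\otimes(\varphi+\Lambda_{v/h_j})+\tfrac12(\varphi-\Lambda_{h_j})\otimes(\varphi-\Lambda_{v/h_j}).
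\]
The supports of $\Delta_j$ and $\Delta_k$ meet in a set of area at most $4ve^{-|j-k|\sqrt{\ln n}}$. Therefore $\Upsilon\le J^{-1}(\ln n)^{C\e^4}+1+o(1)$. Since $J\asymp\sqrt{\ln n}$, a small $\e$ gives \eqref{lb1}.

\step3 Let $h=(\ln n/n)^{1/(2\beta+1)}$, $J=\lfloor h^{-1/2}\rfloor$, $q_j=(\cos j\sqrt h,\sin j\sqrt h)$ and $\Delta_j(y)=\Lambda_h(q_j\cdot y)\varphi(q_j^\perp\cdot y)$. As $f_0$ is rotation invariant, $f_j$ is a rotated product. The function $\Delta_j/f_0$ is bounded by $C\e h^\beta$ and vanishes outside a strip of width $2h$. Two different strips meet in a set of area at most $Ch^{3/2}$. Thus $\Upsilon\le J^{-1}n^{C\e^2}+\exp(C\sqrt h\ln n)$, and a small $\e$ gives \eqref{lb2}.

\step4 Take $J=1$, an integer $K$ with $2^{-K}\asymp(n\ln n)^{-1/(2\beta+1)}$, and $\Delta_1=\sum_{k=0}^K\Lambda_{2^{-k}}\otimes\Lambda_{2^{k-K}}$. Then $f_1$ is the average, over all signs $\epsilon_k=\pm1$, of the product densities
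\[
\Big(\varphi+\sum_k\epsilon_k\Lambda_{2^{-k}}\Big)\otimes\Big(\varphi+\sum_k\epsilon_k\Lambda_{2^{k-K}}\Big).
\]
Moreover $n\langle\Delta_1,\Delta_1\rangle\le Cn2^{-(2\beta+1)K}\sum_{k,k'}2^{-|k-k'|}\le C$ and $\Delta_1(0)=\e^2(K+1)2^{-\beta K}$. This gives \eqref{lb3}.\qed

\subsection{Proofs of Theorems \ref{th:int}--\ref{th:mm}}

The three theorems rest on two auxiliary results, which are proved in Section \ref{sec:prop}. Fix $s_0>0$. Unless stated otherwise, $C$ and $c$ denote positive constants depending only on $d$, $M$, $\mb$ and $s_0$. In particular they never depend on the directions. Put
\[
\mr=2+2^{d+1}(4\mb+2),\qquad\ma=d+2\mb+1 .
\]

For $\Psi\in C_c^\infty$ we write $\Psi(D)g=\check\Psi*g$, where $\check\Psi$ is the inverse Fourier transform. The spectrum of a bounded function is the support of its Fourier transform. Fix $\psi_0\in C^\infty(\bR)$ supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. Put $\psi_k(t)=\psi_0(2^{-k}t)-\psi_0(2^{1-k}t)$ for $k\ge1$. Then $\sum_k\psi_k=1$ and
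\begin{equation}\label{supp}
2^{k-2}\le1\vee|t|\le2^k\quad\text{on the support of }\psi_k,\qquad k\ge0 .
\end{equation}

By an \emph{expansion} of a function $F$ we mean a representation
\[
F(y)=\sum_{r\ge1}\prod_{j=1}^{2M}g_{rj}(A_jy)
\]
together with weights $\gamma_i$, as follows. The $g_{rj}$ are bounded, continuous and complex. Each $A_j$ has at most $d$ rows, all of unit length. The rows of all the matrices are listed as $a_1,\dots,a_N$, and the \emph{group} $\cG_j$ is the set of indices of the rows of $A_j$. The weights satisfy $1\le\gamma_i\le\mb/s_0$ and $\sum_{i\in\cG_j}1/\gamma_i=1$ for each $j$.

For $\bk\in\bN^N$ let $g_{rj,\bk}$ be obtained from $g_{rj}$ by applying $\psi_{k_i}(D)$ in the variable with index $i$, for each $i\in\cG_j$. Set
\[
P_{r,\bk}(y)=\prod_jg_{rj,\bk}(A_jy),\qquad\alpha_{r,\bk}=\prod_j\|g_{rj,\bk}\|_\infty,\qquad\sigma(\bk)=\sum_j\max_{i\in\cG_j}\gamma_ik_i .
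\]
Note that $\sigma(\bk)\ge|\bk|_1$. If $\sum\alpha_{r,\bk}<\infty$, then $F=\sum_{r,\bk}P_{r,\bk}$ uniformly.

\begin{lemma}\label{lem:exp}
Let $f\in\bF(s_1,L_1,\cA)$ and $f'\in\bF(s_2,L_2,\cA)$ with $s_1,s_2\ge s_0$. Then $f-f'$ has an expansion with rows in $\cA$ and
\[
\alpha_{r,\bk}\le Cr^{-\mr-1}\big(L_12^{-s_1\sigma(\bk)}+L_22^{-s_2\sigma(\bk)}\big).
\]
\end{lemma}

\begin{proposition}\label{prop}
Let $s\in[s_0,\mb]$, $v\in(0,1]$ and $x\in\bR^d$. Suppose that $F$ has an expansion with rows in $\cA$ such that
\begin{enumerate}
\item[\rm(A1)] $\sum_{r,\bk}\alpha_{r,\bk}\le v^{-\mb}$;
\item[\rm(A2)] $\alpha_{r,\bk}\le r^{-\mr-1}2^{-s\sigma(\bk)}$ whenever $2^{-\sigma(\bk)}\le v^{1/3}$;
\item[\rm(A3)] $\|F\|_{x,\cA,v}\le v^{s+1/2}$.
\end{enumerate}
Then $|F(x)|\le Cv^s$.
\end{proposition}

Condition (A2) is not imposed at low frequencies. This is what permits adaptation to $L$.

\subsubsection{Proof of Theorem \ref{th:int}}

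Take $s_0=s$ and, by homogeneity, $L=1$. Put $v=\eta\vee\|f-f'\|_{x,\cA,\eta}^{2/(2s+1)}$. If $v>1$, use $|f-f'|\le2$. Otherwise Lemma \ref{lem:exp} shows that $(f-f')/C$ satisfies (A1)--(A3), and Proposition \ref{prop} gives the first assertion. For the second, note that $\|F\|_{x,\cA,\eta}\le\|F\|_2$ and let $\eta\to0$.\qed

\subsubsection{Proof of Theorem \ref{th:ad}}

Here constants may also depend on $L$ and $p$, and $n$ is large. Let $f\in\cF(s,L)$, where we may assume $L\ge1$, and let $P$ be the law of $X_1$.

\step1 We use the relative deviation inequalities of Vapnik and Chervonenkis \citep[Theorem 5.1]{BBL}. If a class of sets cuts out at most $S$ subsets from any $2n$ points, then outside an event of probability $8Se^{-nt}$ all its members satisfy
\[
P(B)-P_n(B)\le2\sqrt{tP(B)},\qquad P_n(B)-P(B)\le2\sqrt{tP_n(B)} .
\]
A parallelepiped is an intersection of $2d$ half-spaces, so $S\le(2n+1)^{2d(d+1)}\le n^{4d(d+1)}$. With $t=t_n$ the inequalities therefore hold on an event $\Omega$ of probability at least $1-8n^{-p}$. They imply
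\[
|P-P_n|(B)\le2\sqrt{t_nP_n(B)}+4t_n\le\sqrt{20\,t_n(P_n(B)+t_n)},\qquad P_n(B)\le2P(B)+4t_n,
\]
where $|P-P_n|(B)$ stands for $|P(B)-P_n(B)|$. Hence on $\Omega$ the set $\cC_n$ contains every density within $t_n/2$ of $f$ in $L_1$. Since $f\le L$, we also have on $\Omega$
\begin{equation}\label{conf}
\Big|\int_B(g-f)\Big|\le C\sqrt{\eta_n(|B|+\eta_n)}\quad\text{for all }g\in\cC_n\text{ and all }B .
\end{equation}

\step2 Let $s_n$ be the largest grid point not exceeding $s-12\mb\ln L/\ln n$. Then $f\in\cF_n(s_n)$, $s-s_n\le C/\ln n$ and $s_n\ge s_0:=s/2$. On $\Omega$ we have $\widehat s\ge s_n$, so $\widehat f\in\cF_n(s_n)$ as well. Thus Lemma \ref{lem:exp} applies to $\widehat f-f$ with some $s_1,s_2\ge s_n$ and $L_i=n^{(s_i-s_n)/(12\mb)}\le n^{1/12}$.

Put $v=\eta_n^{1/(2s_n+1)}$, so that $\eta_n\le v\le n^{-1/(4\mb)}$. We check the hypotheses of Proposition \ref{prop} for $(\widehat f-f)/C$ with the exponent $s_n$. Condition (A1) holds because $n^{1/12}\le v^{-\mb}$. If $2^{-\sigma(\bk)}\le v^{1/3}\le n^{-1/(12\mb)}$, then $L_i2^{-s_i\sigma(\bk)}\le2^{-s_n\sigma(\bk)}$, which gives (A2). Condition (A3) holds at every $x$ by \eqref{conf}. Therefore, on $\Omega$,
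\[
\|\widehat f-f\|_\infty\le Cv^{s_n}\le Cn^{s-s_n}\eta_n^{\frac s{2s+1}}\le C\eta_n^{\frac s{2s+1}} .
\]
Outside $\Omega$ the error is at most $L+n^{1/12}$, which adds $O(n^{-11/12})$ to the risk.\qed

\subsubsection{Proof of Theorem \ref{th:mm}}

Constants may again depend on $L$ and $p$. Write $\eta=\eta_n$, $\pi_n=\ln\ln n+\ln\card\cA$ and $Y=\|P_n-f\|_{x,\cA,\eta}$. Then $\|\breve f-f\|_{x,\cA,\eta}\le2Y+1/n$ and $\eta^s\le Cn^{-s/(2s+1)}$. By Theorem \ref{th:int} and Jensen's inequality it suffices to prove that $\bE_fY^p\le C(\pi_n/n)^{p/2}$.

Given $B$ as in \eqref{box}, round each $|h_l|$ up to the nearest number $2^j\eta^d$, $j\in\bN$, and call the resulting set $\bar B\supset B$. If all $|h_l|>\eta^d$, then $|\bar B|\le2^d|B|$. Otherwise $|\bar B|\le\eta^d(2/\eta)^{d-1}$. In both cases $P(\bar B)\le2^dL(|B|+\eta)$. Since $\card\cN(\cA)\le(\card\cA+d)^{d-1}$, there are at most $e^{C\pi_n}$ different sets $\bar B$.

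Fix one of them, and let $Z$ be the supremum of $|P_n(B)-P(B)|$ over the sets $B$ rounded to it. These form a VC class with envelope $1_{\bar B}$. Hence $\bE_fZ\le C\sqrt{P(\bar B)/n}$ by \citet[Theorems 2.6.7 and 2.14.1]{VW}. By Talagrand's inequality \citep{Bou},
\[
Z\le C\Big(\bE_fZ+\sqrt{tP(\bar B)/n}+t/n\Big)
\]
with probability at least $1-e^{-t}$. A union bound gives, for $t\ge1$,
\[
\bP_f\Big\{Y>C\big(\sqrt{t/n}+t/\sqrt{n\ln n}\big)\Big\}\le e^{C\pi_n-t}.
\]
As $1\le\pi_n\le2\ln n$, integration in $t$ completes the proof.\qed

\section{Proofs of Lemma \ref{lem:exp} and Proposition \ref{prop}}\label{sec:prop}

\noindent\emph{Proof of Lemma \ref{lem:exp}.}
Write $f$ in the form \eqref{model}. Multiply $\Phi$ by a fixed smooth cutoff, equal to $1$ on $[-1,1]^M$ and supported in $(-\pi,\pi)^M$, and expand the product in a Fourier series. This gives
\[
f(y)=\sum_{\xi\in\bZ^M}c_\xi\prod_{j=1}^Me^{\ri\xi_jg_j(A_jy)},\qquad|c_\xi|\le CL_1(1+|\xi|)^{-\kappa}.
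\]
By the chain rule in each variable, $e^{\ri\xi_jg_j}\in\bH(\vec\beta_j,C(1+|\xi|)^\mb)$.

The kernels $\check\psi_k$ are bounded in $L_1$, and all their moments vanish when $k\ge1$. By Taylor's formula, the piece with index $\bk$ of a function in $\bH(\vec\beta_j,1)$ is therefore bounded by $C\min_i2^{-\beta_{ji}k_i}$. Let $\bar\beta_j=(\sum_i1/\beta_{ji})^{-1}\ge s_1$ and take the weights $\gamma_i=\beta_{ji}/\bar\beta_j$. The last bound is then at most $C2^{-s_1\max_i\gamma_ik_i}$.

Enumerate $\bZ^M$ by increasing norm, so that the $r$-th point satisfies $1+|\xi|\ge cr^{1/M}$. Absorbing $c_\xi$ in the first factor, we obtain $\alpha_{r,\bk}\le CL_1r^{\mb-\kappa/M}2^{-s_1\sigma(\bk)}$, and $\kappa/M-\mb\ge\mr+1$.

Do the same for $-f'$, join the two lists of matrices and interlace the two series. The missing factors are set equal to $1$, and their pieces with a nonzero index vanish.\qed

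\medskip
\noindent\emph{Proof of Proposition \ref{prop}.}
By translation we take $x=0$. By (A1) we may assume that $v$ is smaller than any given constant. We may also take $\cA=\{a_1,\dots,a_N\}$, so that $\cN=\cN(\cA)$ has at most $C$ elements.

We shall bound $|F(0)|$ by a sum of coefficients attached to parallelepipeds. There are about $\ln^{d-1}(1/v)$ parallelepipeds of the critical volume $v$, and any one of them may contribute $v^s$. The main point is that only a few can do so simultaneously.

\step1 A \emph{frame} is an invertible $d\times d$ matrix $E$ with columns in $\cN$. For a frame $E$ and $\bm\in\bN^d$ put
\[
U=U(E,\bm)=E\operatorname{diag}(2^{-m_1},\dots,2^{-m_d}),\qquad V=|\det U|\le2^{-|\bm|_1}.
\]
Call $\zeta\in\bR^d$ \emph{$\delta$-regular} for $U$ if
\[
1+|\zeta\cdot U^{-1}\ell|\ge\delta\,|U^{-1}\ell|_\infty\quad\text{for all }\ell\in\cN .
\]
If $\zeta$ is $\delta$-regular and $|\zeta'-\zeta|_1\le\delta'$, then $\zeta'$ is $(\delta-\delta')$-regular.

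The spectrum of a product lies in the sum of the spectra. Hence the spectrum of $y\mapsto P_{r,\bk}(Uy)$ lies in $U^TZ_\bk$, where
\[
Z_\bk=[-1,1]^d+\sum_{i=1}^N[-2^{k_i},2^{k_i}]\,a_i .
\]
Let $\cK(U)$ be the set of $\bk$ for which $U^TZ_\bk$ contains a $\frac1{64}$-regular point. Put
\[
t(\bk)=\sigma(\bk)+\log_2V,\qquad u_i=-\log_2|U^Ta_i|_\infty .
\]

\begin{lemma}\label{lem:geom}
Every $\bk\in\cK(U)$ satisfies $t(\bk)\ge-C$. There is a constant $C_1$ such that, if $\bk\in\cK(U)$, $t\ge1$ and $t(\bk)\le t$, then
\begin{enumerate}
\item[\rm(i)] $k_i\le u_i+C_1t$ for every $i$;
\item[\rm(ii)] for every $i$, either $k_i\le C_1t$ or $k_i\ge u_i-C_1t$;
\item[\rm(iii)] $|k_i-(\gamma_{i'}/\gamma_i)k_{i'}|\le C_1t$ whenever $i$ and $i'$ are in the same group.
\end{enumerate}
Moreover, for $t\ge1$,
\begin{equation}\label{sums}
\sum_{\bk\in\cK(U)}2^{-s\sigma(\bk)}\le CV^s,\qquad\sum_{\bk\in\cK(U),\ t(\bk)>t}2^{-s\sigma(\bk)}\le CV^s2^{-st/2}.
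\end{equation}
\end{lemma}

\step2 Let $\rho=1/(64d)$. Fix $\theta\in C^\infty(\bR)$ supported in $[-\rho,\rho]$ with $\sum_{j\in\bZ}\theta(\cdot-j\rho)=1$, and put $\Theta_\zeta(\xi)=\prod_l\theta(\xi_l-\zeta_l)$. The support of $\Theta_\zeta$ lies within $\ell_1$-distance $\frac1{64}$ of $\zeta$. With $F_U(y)=F(Uy)$, define
\begin{gather}
W(U,\zeta,z)=[\Theta_\zeta(D)F_U](z)=\int F(Uy)\prod_{l=1}^de^{\ri\zeta_l(z_l-y_l)}\check\theta(z_l-y_l)\,\rd y,\label{packet}\\
w(U)=\sup\Big\{\frac{|W(U,\zeta,z)|}{(1+|z|)^{\ma}}:\ z\in\bR^d,\ |\zeta|_\infty\le2,\ \zeta\text{ is $\tfrac18$-regular for }U\Big\},\nonumber
\end{gather}
where an empty supremum is zero.

\begin{lemma}\label{lem:dec}
$|F(0)|\le C\sum_E\sum_{\bm\in\bN^d}w(U(E,\bm))$.
\end{lemma}

\begin{lemma}\label{lem:size}
Let $\zeta$ be $\frac1{16}$-regular for $U$ with $|\zeta|_\infty\le2$. Then, for all $z$,
\begin{align}
|W(U,\zeta,z)|&\le CV^s&&\text{if }V\le\sqrt v,\label{bias}\\
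|W(U,\zeta,z)|&\le Cv^s(v/V)^{1/2}(1+|z|)^\ma&&\text{if }V\ge v.\label{var}
\end{align}
Consequently, for every $U$,
\begin{equation}\label{wb}
w(U)\le Cv^s\min\big\{(V/v)^s,(v/V)^{1/2}\big\}.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:count}
Fix a frame $E$ and a product set $\mathcal D\subset\bN^d$ on which $V\le\sqrt v$. Then, for every integer $T\ge1$,
\[
\card\big\{\bm\in\mathcal D:\ w(U(E,\bm))>2^{-T}v^s\big\}\le CT^{2^d}2^{T/2}.
\]
\end{lemma}

\step3 These lemmas are proved in the next section. As there are at most $C$ frames, it remains to show that $\sum_\bm w(U(E,\bm))\le Cv^s$ for a fixed $E$. Put $K=\log_2(1/v)$.

At most $(K+1)^d$ indices have $V>v^{3/4}$, and by \eqref{wb} each contributes at most $Cv^{s+1/8}$. If $V<v^2$, then $V\le v2^{-|\bm|_1/2}$, and \eqref{wb} shows that these indices contribute at most $Cv^s$ in total.

The remaining indices lie in $[0,2K]^d$. Cover this set by $(8d)^d$ cubes of side $K/(4d)$. If a cube contains an index with $V\le v^{3/4}$, then $V\le v^{3/4}2^{K/4}=\sqrt v$ at all its lattice points. By \eqref{wb} and Lemma \ref{lem:count}, such a cube contributes at most
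\[
Cv^s\sum_{T\ge1}2^{-T}\,T^{2^d}2^{T/2}\le Cv^s .
\]
The proposition follows.\qed

\section{Proofs of Lemmas \ref{lem:geom}--\ref{lem:count}}

We use twice the following consequence of Cramer's rule. If the columns of a matrix $H$ are chosen from a finite spanning family so as to maximize $|\det H|$, then $|H^{-1}b|_\infty\le1$ for every member $b$ of the family.

\medskip
\noindent\emph{Proof of Lemma \ref{lem:geom}.}
Put $a_{N+l}=e_l$ and $k_{N+l}=0$ for $l\le d$. Let $b_i=2^{k_i}U^Ta_i$, so that $U^TZ_\bk=\sum_{i\le N+d}[-1,1]b_i$. Choose $H=(b_i)_{i\in\cB}$ with maximal $|\det H|$. Then $|H^{-1}\xi|_\infty\le N+d$ for all $\xi\in U^TZ_\bk$.

A row of $H^{-1}$ is orthogonal to $d-1$ linearly independent vectors $U^Ta_i$. It therefore has the form $\lambda U^{-1}\ell$ with $\ell\in\cN$ and $\lambda\in\bR$. The set $U^TZ_\bk$ contains $U^T\ell$ and a $\frac1{64}$-regular point $\zeta$. Applying the row to these two points, we get
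\[
\tfrac1{64}|\lambda|\,|U^{-1}\ell|_\infty\le|\lambda|+|\lambda|\,|\zeta\cdot U^{-1}\ell|\le2(N+d).
\]
Thus $\|H^{-1}\|\le C$, that is, all singular values of $H$ are at least $c$. It follows that
\begin{equation}\label{H}
|\det H|\ge c,\qquad|b_i|\ge c\ \text{ for }i\in\cB,\qquad|b_i|\le C\|H\|\le C|\det H|\ \text{ for all }i .
\end{equation}
Hadamard's inequality gives $\log_2|\det H|\le\log_2V+\sum_{i\in\cB}k_i$. Since $\sum_{i\in\cG_j}1/\gamma_i=1$, we deduce
\[
t(\bk)\ge\log_2|\det H|+\sum_{i\notin\cB}k_i+\sum_j\sum_{i\in\cG_j}\gamma_i^{-1}\Big(\max_{i'\in\cG_j}\gamma_{i'}k_{i'}-\gamma_ik_i\Big).
\]
The first term is at least $-C$ and all other summands are nonnegative. So $t(\bk)\ge-C$, and each summand is at most $Ct$ when $t(\bk)\le t$. This gives (iii). Together with \eqref{H} and $|b_i|_\infty=2^{k_i-u_i}$, it also gives (i) and (ii).

By (i) and (ii), at most $(Ct)^N$ elements of $\cK(U)$ have $t(\bk)\le t$. Since $2^{-s\sigma(\bk)}=V^s2^{-st(\bk)}$, the bounds \eqref{sums} follow.\qed

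\medskip
\noindent\emph{Proof of Lemma \ref{lem:dec}.}
For $\bj=(j_\ell)\in\bN^{\cN}$ let $\Pi_\bj(\omega)=\prod_{\ell\in\cN}\psi_{j_\ell}(\ell\cdot\omega)$. The sum of $\Pi_\bj$ over $|\bj|_\infty\le k$ is $\Pi_0(2^{-k}\cdot)$, and $\Pi_0\in C_c^\infty$ equals $1$ near the origin. As $F$ is bounded and continuous, $|F(0)|\le\sum_\bj|[\Pi_\bj(D)F](0)|$.

Fix $\bj$ with $\Pi_\bj\not\equiv0$. Among the vectors $2^{-j_\ell}\ell$ choose $d$ whose determinant is largest in absolute value. They form a matrix $U=U(E,\bm)$, and $|U^{-1}\ell|_\infty\le2^{j_\ell}$ for all $\ell\in\cN$. A change of variables gives
\[
[\Pi_\bj(D)F](0)=[\Psi(D)F_U](0),\qquad\Psi(\xi)=\prod_{\ell\in\cN}\psi_{j_\ell}(\xi\cdot U^{-1}\ell).
\]
The factors corresponding to the columns of $E$ confine the support of $\Psi$ to $[-1,1]^d$. Since $|U^{-1}\ell|_\infty\le2^{j_\ell}$, the derivatives of $\Psi$ of any fixed order are bounded by a constant. Hence $\int|\check\Psi(z)|(1+|z|)^\ma\rd z\le C$.

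The columns of $U$ have length at most $1$, so $|U^{-1}\ell|_1\ge1$. For $\xi$ in the support of $\Psi$, \eqref{supp} now yields
\[
\tfrac14|U^{-1}\ell|_\infty\le2^{j_\ell-2}\le1\vee|\xi\cdot U^{-1}\ell|\le d\,|U^{-1}\ell|_\infty .
\]
This has two consequences. First, $U$ determines each $j_\ell$ up to a bounded number of choices, so each pair $(E,\bm)$ arises from at most $C$ indices $\bj$. Second, the support of $\Psi$ consists of $\frac14$-regular points.

Finally,
\[
[\Psi(D)F_U](0)=\sum_\zeta\int\check\Psi(-z)\,W(U,\zeta,z)\,\rd z,
\]
where $\zeta$ runs over the points of $\rho\bZ^d$ for which the supports of $\Theta_\zeta$ and $\Psi$ meet. There are at most $C$ such points. All are $\frac18$-regular and satisfy $|\zeta|_\infty\le2$. So the last expression is at most $Cw(U)$ in modulus.\qed

\medskip
\noindent\emph{Proof of Lemma \ref{lem:size}.}
The support of $\Theta_\zeta$ consists of $\frac1{32}$-regular points. Hence only the terms $P_{r,\bk}$ with $\bk\in\cK(U)$ contribute to $W(U,\zeta,z)$. If $V\le\sqrt v$, Lemma \ref{lem:geom} gives $2^{-\sigma(\bk)}\le CV\le v^{1/3}$ for these $\bk$, because $v$ is small. Thus, by (A2),
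\begin{equation}\label{A2}
\alpha_{r,\bk}\le r^{-\mr-1}2^{-s\sigma(\bk)}\qquad\text{if }V\le\sqrt v\text{ and }\bk\in\cK(U),
\end{equation}
and \eqref{bias} follows from \eqref{sums}.

Let now $V\ge v$ and put $\Xi(y)=\int_0^{y_1}\cdots\int_0^{y_d}F_U$. Then $V|\Xi(y)|=|\int_BF|$, where $B$ is the parallelepiped with vertex $0$ and edges $y_lUe_l$. Its volume is $V\prod_l|y_l|$. If $|y|_\infty\le1/v$, then (A3) gives
\[
|\Xi(y)|\le v^{s+1/2}V^{-1/2}\Big(1+\prod_l|y_l|\Big)^{1/2}.
\]
If $|y|_\infty>1/v$, then (A1) gives $|\Xi(y)|\le v^{-\mb}|y|^d\le v^{\mb+1}|y|^\ma$. As $V\le1$, in both cases $|\Xi(y)|\le Cv^{s+1/2}V^{-1/2}(1+|y|)^\ma$. Integrating \eqref{packet} by parts once in each variable, we obtain \eqref{var}. For \eqref{wb}, use \eqref{bias} when $V\le v$ and \eqref{var} otherwise.\qed

\medskip
\noindent\emph{Proof of Lemma \ref{lem:count}.}
If there were many large coefficients, we could exchange coordinates between them and obtain a matrix which is almost triangular, has a large diagonal, and almost has low rank. These properties are incompatible, much as in the rank arguments of communication complexity.

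Put $\tau=2^{-T}$, $R=\lceil C_2\tau^{-2^{-d-1}}\rceil$ and $G=\lceil C_3T\rceil$. The large constants $C_2$ and $C_3$ are chosen at the end, and no other constant in this proof depends on them. Suppose that the set in the lemma contains more than $(C_4GR)^{2^d}$ points, with $C_4$ as in step $\mathbf{2^0}$. It suffices to reach a contradiction.

\step1 \emph{Large coefficients.} For each $\bm$ in the set choose $z$ and a $\frac18$-regular $\zeta$, $|\zeta|_\infty\le2$, with $|W(U,\zeta,z)|>\tau v^s(1+|z|)^\ma$. By \eqref{wb} we have $c\tau^{1/s}v\le V\le C\tau^{-2}v$. Together with \eqref{bias} this gives $C\ge V^{-s}|W|\ge c\tau^{1+2s}(1+|z|)^\ma$. Hence
\begin{equation}\label{diag}
V\ge c\tau^{C}v,\qquad V^{-s}|W(U,\zeta,z)|\ge c\tau^{2\mb+1},\qquad|z|\le C\tau^{-C}.
\end{equation}

\step2 \emph{A monotone chain.} List more than $(C_4GR)^{2^d}$ of the points by nondecreasing $|\bm|_1$. By the theorem of \citet{ES}, a real sequence of length $k$ has a subsequence of length at least $\sqrt k$ which is strictly increasing or nonincreasing. Apply it to each coordinate in turn. We get at least $C_4GR$ points along which the coordinates in a set $I$ strictly increase, while those in the complement $J$ do not increase. The points are distinct and $|\bm|_1$ is nondecreasing, so $I\ne\emptyset$. Keep every $G$-th point and discard the first of those kept. The resulting points $\bm^1,\bm^2,\dots$ satisfy
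\[
m_l^1\ge G,\quad m_l^{\mu+1}\ge m_l^\mu+G\quad(l\in I),\qquad m_l^{\mu+1}\le m_l^\mu\quad(l\in J).
\]
For $S\in\{I,J\}$, $\ell\in\cN$ and $i\le N$ put
\[
\lambda_\ell^S(\mu)=\log_2\max_{l\in S}2^{m_l^\mu}|(E^{-1}\ell)_l|,\qquad u_i^S(\mu)=-\log_2\max_{l\in S}2^{-m_l^\mu}|(E^Ta_i)_l|,
\]
an empty maximum being zero. Each of these sequences is finite for all $\mu$ or infinite for all $\mu$. The finite ones with superscript $I$ grow by at least $G$ at each step, and those with superscript $J$ do not increase. Also $u_i^I(\mu)\ge G$. Consider the functions
\begin{equation}\label{comp}
\Gamma(\mu,\nu)=\lambda^I_\ell(\mu)-\lambda^J_\ell(\nu)\qquad\text{and}\qquad\Gamma(\mu,\nu)=u_i^I(\mu)-\frac{\gamma_{i'}}{\gamma_i}\,u_{i'}^J(\nu),
\end{equation}
where $\ell\in\cN$ and $i,i'$ lie in the same group. We omit those with two infinite terms, which can occur only for $i\ne i'$.

A finite $\Gamma$ is nondecreasing in each argument, and $\Gamma(\mu+1,\mu+1)\ge\Gamma(\mu,\mu)+G$. So the indices $\mu$ split into an interval where $\Gamma(\mu,\mu)\le-G$, at most two further indices, and an interval where $\Gamma(\mu,\mu)\ge G$. There are at most $C$ functions $\Gamma$. If the constant $C_4$ is large enough, we can therefore find $2R$ consecutive indices which, for each $\Gamma$, lie in one of its two intervals. Renumber them $1,\dots,2R$. By monotonicity,
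\begin{equation}\label{sep}
\text{each $\Gamma$ in \eqref{comp} is either $\ge G$ for all $\mu,\nu\le2R$, or $\le-G$ for all $\mu,\nu\le2R$.}
\end{equation}

\step3 \emph{Exchange of coordinates.} Let $\zeta^\mu,z^\mu$ be the vectors chosen for $\bm^\mu$. Form $\bm^{\mu\nu}$, $\zeta^{\mu\nu}$ and $z^{\mu\nu}$ by taking the $I$-coordinates from index $\mu$ and the $J$-coordinates from index $\nu$. Then $\bm^{\mu\nu}\in\mathcal D$ and $|z^{\mu\nu}|\le C\tau^{-C}$. With $U_{\mu\nu}=U(E,\bm^{\mu\nu})$ and $V_{\mu\nu}=|\det U_{\mu\nu}|$, define the $2R\times2R$ matrix
\[
\mathbf W_{\mu\nu}=V_{\mu\nu}^{-s}\,W(U_{\mu\nu},\zeta^{\mu\nu},z^{\mu\nu}).
\]

We claim that $\zeta^{\mu\nu}$ is $\frac1{16}$-regular for $U_{\mu\nu}$. Let $\ell\in\cN$, and suppose first that $\lambda^I_\ell-\lambda_\ell^J\ge G$ in \eqref{sep}. The vectors $U_{\mu\nu}^{-1}\ell$ and $U_{\mu\mu}^{-1}\ell$ have the same $I$-coordinates and the same maximum norm. Their $J$-coordinates are at most $2^{-G}$ times this norm. Hence
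\[
\big|\zeta^{\mu\nu}\cdot U_{\mu\nu}^{-1}\ell-\zeta^{\mu}\cdot U_{\mu\mu}^{-1}\ell\big|\le4d\,2^{-G}|U_{\mu\nu}^{-1}\ell|_\infty\le\tfrac1{16}|U_{\mu\nu}^{-1}\ell|_\infty,
\]
and the required inequality follows from the $\frac18$-regularity of $\zeta^\mu$. In the opposite case, compare with $\zeta^\nu$ and $U_{\nu\nu}$ in the same way.

Lemma \ref{lem:size} therefore applies to all entries. If $\mu<\nu$, then $I\ne\emptyset$ and \eqref{diag} give $V_{\mu\nu}\ge2^GV_{\nu\nu}\ge c2^G\tau^Cv$, which exceeds $v$ when $C_3$ is large. From \eqref{bias}, \eqref{diag} and \eqref{var} we obtain
\begin{equation}\label{tri}
|\mathbf W_{\mu\nu}|\le C,\qquad|\mathbf W_{\mu\mu}|\ge c\tau^{2\mb+1},\qquad|\mathbf W_{\mu\nu}|\le C\tau^{-C}2^{-G/2}\ \text{ for }\mu<\nu .
\end{equation}

\step4 \emph{Each factor depends essentially on one block of coordinates.} Apply \eqref{sep} with $i'=i$. Either $u_i^I(\mu)\le u_i^J(\nu)-G$ for all $\mu,\nu$, in which case we call $i$ an $I$-row, or $u_i^J(\nu)\le u_i^I(\mu)-G$ for all $\mu,\nu$, in which case we call it a $J$-row. Call a group \emph{pure} if it consists of $I$-rows. Put
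\[
\bar k_i=\begin{cases}\min_\nu u_i^J(\nu)-G/2&\text{if the group of $i$ is pure},\\ \min_\mu u_i^I(\mu)-G/2&\text{otherwise},\end{cases}
\qquad\cS=\{\bk:\ k_i\le\bar k_i\text{ for all }i\}.
\]
The set $\cS$ is a product set, and it does not depend on $(\mu,\nu)$. Let $t=c_1G$, where $c_1$ is a small constant; we have $t\ge1$ if $C_3$ is large. We claim that, for $U=U_{\mu\nu}$,
\begin{equation}\label{claim}
\bk\in\cK(U)\ \text{ and }\ t(\bk)\le t\quad\Longrightarrow\quad\bk\in\cS .
\end{equation}

We use (i)--(iii) of Lemma \ref{lem:geom}, where now $u_i=u_i^I(\mu)\wedge u_i^J(\nu)$. If the group of $i$ is pure, (i) gives
\[
k_i\le u_i^I(\mu)+C_1t\le\bar k_i-G/2+C_1t .
\]
Otherwise the group of $i$ contains a $J$-row $i'$, and $u_{i'}=u^J_{i'}(\nu)$ is finite. Put $\gamma=\gamma_{i'}/\gamma_i\in[c,C]$ and apply \eqref{sep} to the pair $(i,i')$. If $u_i^I-\gamma u_{i'}^J\ge G$ throughout, then (iii) and (i) give
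\[
k_i\le\gamma u_{i'}^J(\nu)+Ct\le\bar k_i-G/2+Ct .
\]
If $u_i^I-\gamma u_{i'}^J\le-G$ throughout, then (iii) and (i) give
\[
\gamma k_{i'}\le u_i^I(\mu)+2C_1t\le\gamma u_{i'}-G+2C_1t .
\]
For small $c_1$ this implies $k_{i'}<u_{i'}-C_1t$. So $k_{i'}\le C_1t$ by (ii), and $k_i\le Ct$ by (iii), whereas $\bar k_i\ge G/2$. In all three cases $k_i\le\bar k_i$ if $c_1$ is small enough, which proves \eqref{claim}.

\step5 \emph{Approximation by a matrix of rank $R$.} Fix $(\mu,\nu)$ and write $U,V,\zeta,z$ for the corresponding objects. Let $\widetilde a_i$ be obtained from $U^Ta_i$ by replacing its $J$-coordinates with zero if the group of $i$ is pure, and its $I$-coordinates otherwise. By the definition of $\cS$,
\begin{equation}\label{pert}
2^{k_i}|U^Ta_i-\widetilde a_i|_\infty\le2^{-G/2}\qquad\text{for }\bk\in\cS .
\end{equation}
Put
\[
\widetilde P_{r,\bk}(y)=\prod_jg_{rj,\bk}\big((\widetilde a_i\cdot y)_{i\in\cG_j}\big),\qquad
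\widetilde{\mathbf W}_{\mu\nu}=V^{-s}\sum_{r\le R}\Big[\Theta_\zeta(D)\sum_{\bk\in\cS}\widetilde P_{r,\bk}\Big](z).
\]
As $\cS$ is a product set, $\sum_{\bk\in\cS}\widetilde P_{r,\bk}$ is a product over the groups. The factors of the pure groups depend only on $\mu$ and $(y_l)_{l\in I}$. The other factors depend only on $\nu$ and $(y_l)_{l\in J}$. The kernel in \eqref{packet} and the number $V^{-s}$ factorize in the same way. So each $r$ contributes a matrix of rank at most one, and $\operatorname{rank}\widetilde{\mathbf W}\le R$.

Let $\bk\in\cS$. By \eqref{pert}, the spectrum of $\widetilde P_{r,\bk}$ lies within $\ell_1$-distance $dN2^{-G/2}\le\frac1{64}$ of $U^TZ_\bk$. The support of $\Theta_\zeta$ consists of $\frac1{32}$-regular points. Hence $\Theta_\zeta(D)\widetilde P_{r,\bk}=0$ unless $\bk\in\cK(U)$, and only such $\bk$ contribute to $\mathbf W_{\mu\nu}$ or to $\widetilde{\mathbf W}_{\mu\nu}$. Moreover, Bernstein's inequality $\|\partial_ig_{rj,\bk}\|_\infty\le2^{k_i}\|g_{rj,\bk}\|_\infty$ and \eqref{pert} yield
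\[
|P_{r,\bk}(Uy)-\widetilde P_{r,\bk}(y)|\le N2^{-G/2}|y|_1\,\alpha_{r,\bk}.
\]

We now bound $|\mathbf W_{\mu\nu}-\widetilde{\mathbf W}_{\mu\nu}|$ by means of \eqref{A2} and \eqref{sums}. The terms with $r>R$ contribute at most $CR^{-\mr}$. Those with $r\le R$ and $\bk\notin\cS$ contribute at most $C2^{-st/2}$, by \eqref{claim}. Those with $r\le R$ and $\bk\in\cS$ contribute at most $C2^{-G/2}(1+|z|)$. Altogether,
\begin{equation}\label{rank}
|\mathbf W_{\mu\nu}-\widetilde{\mathbf W}_{\mu\nu}|\le C\big(R^{-\mr}+\tau^{-C}2^{-cG}\big).
\end{equation}

\step6 \emph{Conclusion.} Let $\mathbf T$ be the lower triangular part of $\mathbf W$, including the diagonal. By \eqref{tri} and \eqref{rank}, the entries of $\mathbf T-\widetilde{\mathbf W}$ are bounded by $\e=C(R^{-\mr}+\tau^{-C}2^{-cG})$. Since $\operatorname{rank}\widetilde{\mathbf W}\le R$, the $R$ smallest singular values of $\mathbf T$ are at most $2R\e$. The other $R$ are at most $CR$. Therefore
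\[
\big(c\tau^{2\mb+1}\big)^{2R}\le|\det\mathbf T|\le(CR)^R(2R\e)^R,
\]
which means that
\[
\tau^{4\mb+2}\le CR^{2-\mr}+CR^2\tau^{-C}2^{-cG}.
\]
By the definitions of $\mr$ and $R$, the first term on the right is at most $CC_2^{2-\mr}\tau^{4\mb+2}$. Choose $C_2$ so that it is at most $\tau^{4\mb+2}/3$. Then choose $C_3$ so that the second term is at most $\tau^{4\mb+2}/3$ for all $T\ge1$. This is the desired contradiction.\qed

\end{document}
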